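\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mprop}{Proposition}
\newtheorem{mcor}{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{mdefinition}{Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
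\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Linking Systems Beyond the Subcentric Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Henke, each closed collection of subgroups of a saturated fusion system which lies between the centric radical and the subcentric subgroups is the object set of a unique linking system, and the homotopy type of the nerve is independent of the collection. We remove the upper bound on the collection by allowing simplicial sets of morphisms. Existence, uniqueness and the invariance of the uncompleted nerve then hold up to and including the collection of all subgroups, over finite $p$-groups as well as over discrete $p$-toral groups. All of these linking systems are transporter categories of a single simplicial group. For finite $p$-groups we also prove a converse to Henke's theorem, using the classification of finite simple groups: a transporter system which extends a centric linking system without changing the integral homology of the nerve is a linking system in her sense. So finite morphism sets suffice exactly when all objects are subcentric.
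\end{abstract}

\maketitle

\section{Introduction}

The classifying space of a saturated fusion system $\F$ is the $p$-completed nerve of a centric linking system, a category defined by Broto, Levi and Oliver \cite{BLO2,BLO3}. Over finite $p$-groups, Chermak \cite{Ch1} proved that this category exists and is unique (see also \cite{O,GL}); Levi and Libman \cite{LL} did so over discrete $p$-toral groups. One would like to add objects to it without changing the homotopy type of its nerve. The quasicentric subgroups were added in \cite{BCGLO}, where it is also pointed out that a natural extension to all subgroups fails to preserve even the $p$-completed nerve. Henke \cite[Theorem~A]{He} went on to the subcentric subgroups. The purpose of this paper is to extend her theorem to all subgroups, which we do by means of simplicial categories, and to prove that finite transporter systems admit no such extension.

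\smallskip

\textbf{Throughout, $\F$ is a saturated fusion system over a discrete $p$-toral group $S$, for a fixed prime $p$.}

\smallskip

Finite $p$-groups are discrete $p$-toral, and they are the main case of interest. Group homomorphisms act on the right and morphisms are composed from left to right. We write $\F^f$, $\F^c$ and $\F^{cr}$ for the sets of fully normalized, centric, and centric radical subgroups. A non-empty set of subgroups of $S$ is \textit{closed} if it contains all $\F$-conjugates and all overgroups of its members. For a group $G\geq S$, the category $\T_\Delta(G)$ has object set $\Delta$ and morphism sets $N_G(P,Q)=\{g\in G\colon P^g\leq Q\}$.

A group $H$ has \textit{characteristic $p$} if $C_H(O_p(H))\leq O_p(H)$. As in \cite{He}, a \textit{linking system} is a transporter system $\T$ \cite{OV,BLO4} whose object set contains $\F^{cr}$ and whose automorphism groups have characteristic $p$. For finite $S$, the set $\F^s$ of \textit{subcentric} subgroups consists of the $\F$-conjugates of those $P\in\F^f$ for which $N_\F(P)$ is constrained. Henke's theorem states that $\F^s$ is closed, that each closed $\Delta$ with
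\[\F^{cr}\subseteq\Delta\subseteq\F^s\]
is the object set of a unique linking system, and that its nerve is homotopy equivalent to that of the centric linking system.

Our starting point is a version of characteristic $p$ for simplicial groups. A simplicial poset or category is regarded as a space by realizing its levelwise nerve.

\begin{mdefinition}
A \textit{simplicial group over $\F$} is a simplicial group $G$ containing $S$ as a constant subgroup such that $\F_S(G_n)=\F$ for all $n$. For closed $\Delta$, let $\cS_\Delta(G)$ be the simplicial poset consisting in degree $n$ of the $G_n$-conjugates of the members of $\Delta$. We say that $G$ has \textit{homotopy characteristic $p$} if
\begin{itemize}
\item[(C1)] $Z(Q)\rightarrow C_G(Q)$ is a weak equivalence for each $Q\in\F^c$, and
\item[(C2)] $\cS_{\F^c}(G)$ is contractible.
\end{itemize}
\end{mdefinition}

For finite groups this turns out to be the usual notion (Corollary~\ref{Cor}).

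By a \textit{transporter category} we mean a category $\T$ satisfying the axioms of a transporter system apart from finiteness, the Sylow axiom and continuity; see Definition~\ref{TC}. The kernel $E(P)$ of $\Aut_\T(P)\rightarrow\Aut_\F(P)$ plays the role of the centralizer of $P$. It contains $C_S(P)$ and induces the fusion system $C_\F(P)$.

\begin{mdefinition}
Let $\Delta\supseteq\F^{cr}$ be closed.
\begin{itemize}
\item A \textit{simplicial linking system} with object set $\Delta$ is a simplicial object $\T$ in the category of transporter categories with object set $\Delta$ such that, for each $P\in\Delta\cap\F^f$, the simplicial group $E(P)$ over $C_\F(P)$ has homotopy characteristic $p$.
\item A morphism of simplicial transporter categories is a \textit{weak equivalence} if it is one on each simplicial set of morphisms. Two such categories are \textit{weakly equivalent} if a zigzag of weak equivalences joins them.
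\end{itemize}
\end{mdefinition}

\begin{mprop}\label{Basic}
\leavevmode
\begin{itemize}
\item[(a)] Each linking system, viewed as a constant simplicial object, is a simplicial linking system.
\item[(b)] Each morphism between simplicial linking systems is a weak equivalence.
\item[(c)] If $P\in\F^f$ is an object of a simplicial linking system, then $BE(P)$ is homotopy equivalent to the nerve of the centric linking system of $C_\F(P)$.
\end{itemize}
\end{mprop}

With this definition the hypothesis $\Delta\subseteq\F^s$ can be dropped.

\begin{Th}\label{ThA}
Let $\Delta$ be any closed set of subgroups of $S$ containing $\F^{cr}$.
\begin{itemize}
\item[(a)] There is a simplicial linking system $\T$ with object set $\Delta$, and any two are weakly equivalent.
\item[(b)] The nerve $|\T|$ is homotopy equivalent to the nerve of the centric linking system of $\F$. If $\Delta'$ is closed and $\F^{cr}\subseteq\Delta'\subseteq\Delta$, then the inclusion of the full subcategory of $\T$ on $\Delta'$ induces a homotopy equivalence of nerves.
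\item[(c)] There is a simplicial group $G$ over $\F$ of homotopy characteristic $p$, independent of $\Delta$, for which one can take $\T=\T_\Delta(G)$.
\end{itemize}
\end{Th}

Applying $\pi_0$ shows that weakly equivalent linking systems are isomorphic. So by Proposition~\ref{Basic}(a), the uniqueness and nerve statements of Henke's theorem are special cases of Theorem~\ref{ThA}. Part (c) gives every saturated fusion system, exotic or not, an analogue of the model of a constrained fusion system.

\begin{example}
Let $\F$ be the $2$-fusion system of $H=GL_n(2)$ with $n\geq 4$. The transporter category of $H$ on the non-trivial subgroups of $S$ is a linking system, so $BG$ is the Borel construction of the building of $H$. Thus $\pi_0(G)\cong H$, and $\pi_{n-3}(G)$ is free abelian of rank $2^{n(n-1)/2}$. If $\F$ is a Benson--Solomon system, then $G$ is connected, because the centric linking system is simply connected \cite{COS}.
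\end{example}

One may ask whether the range in Henke's theorem could also be exceeded by an ordinary transporter system, for some $\F$ and some choice of finite automorphism groups. Our second theorem shows that this never happens. We write $\T^c$ for the full subcategory of $\T$ on its centric objects.

\begin{Th}\label{ThB}
Let $S$ be finite, and let $\T$ be a transporter system associated to $\F$ such that $\T^c$ is a linking system. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\T$ is a linking system.
\item[(b)] The inclusion $|\T^c|\rightarrow|\T|$ is a homotopy equivalence.
\item[(c)] The inclusion $|\T^c|\rightarrow|\T|$ induces an isomorphism in integral homology.
\end{itemize}
In particular, each of these conditions forces all objects of $\T$ to be subcentric.
\end{Th}

\begin{mcor}\label{Cor}
For finite $S$, the simplicial linking system with object set $\Delta$ is weakly equivalent to a transporter system if and only if $\Delta\subseteq\F^s$. A finite group with Sylow $p$-subgroup $S$ has homotopy characteristic $p$ if and only if it has characteristic $p$.
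\end{mcor}

We now relate these results to earlier work. Chermak \cite{Ch2} has carried the expansion to subcentric subgroups over to discrete localities, which include $p$-local compact groups \cite{CG}. Nerves in the discrete $p$-toral case are compared in \cite[Appendix~A]{BLO4} and, for collections of centric subgroups, by Belmont, Castellana and Lesh \cite{BCL}. Henke, Libman and Lynd \cite{HLL} study finite transporter systems on all non-trivial subgroups, and find that these need neither exist nor be unique. Libman and Viruel \cite{LV} give conditions under which the centric linking system is aspherical and can be recovered from its fundamental group. After $p$-completion, the spaces $BC_G(P)$ become the mapping spaces described in \cite[Theorem~6.3]{BLO2}. If $\T$ is the transporter system on all subgroups of a finite group of characteristic $p$-type, then the implication from (b) to (a) in Theorem~\ref{ThB} is an instance of Quillen's conjecture \cite{Q}; see \cite{AK} for almost simple groups and the preprint \cite{OA} for the general conjecture. We do not use these results on Quillen's conjecture.

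The group $G$ is built by applying the standard simplicial resolution to the HNN construction of Leary and Stancu \cite{LS}. The relation between such groups and centric linking systems was studied by Libman and Seeliger \cite{LSe}. The main work lies in identifying the centralizers in $G$ of non-centric subgroups. There we adapt the technique of pruning subgroups used in \cite{BCGLO,OV,BCL}. Like Henke's theorem, Theorem~\ref{ThA} takes the centric case as its input. The classification of finite simple groups is used for Theorem~\ref{ThB}.

\subsubsection*{Organization of the paper}
Section~\ref{Background} contains background, and Proposition~\ref{Basic} is proved in Section~\ref{Charp}. In Section~\ref{Posets} we give a criterion for all centralizers in a simplicial group to have homotopy characteristic $p$. It is applied in Section~\ref{Construction} to prove Theorem~\ref{ThA}. Theorem~\ref{ThB} and Corollary~\ref{Cor} are proved in Section~\ref{Converse}.

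\section{Fusion systems and transporter categories}\label{Background}

In this section we collect the facts that we need about $\F$. If $S$ is finite, then $P^\bullet=P$ in everything that follows.

\begin{lemma}\label{Facts}
Let $P,Q\leq S$.
\begin{itemize}
\item[(a)] The subgroups of $S$ satisfy the descending chain condition. If $P<Q$, then $P<N_Q(P)$.
\item[(b)] The group $\Out_\F(P)$ is finite, and $P\phi\in\F^f$ for some $\phi\in\Hom_\F(N_S(P),S)$. If $P\in\F^f$, then $P$ is fully centralized, $\Out_S(P)\in\Syl_p(\Out_\F(P))$, and $C_\F(P)$ is saturated.
\item[(c)] If $\phi\in\Hom_\F(P,S)$ and $P\phi$ is fully centralized, then $\phi$ extends in $\F$ to $N_\phi=\{s\in N_S(P)\colon \phi^{-1}c_s\phi\in\Aut_S(P\phi)\}\geq PC_S(P)$.
\item[(d)] There is an idempotent, inclusion-preserving operation $P\mapsto P^\bullet\geq P$ whose values form finitely many $S$-conjugacy classes. Each $\phi\in\Hom_\F(P,S)$ has a unique extension in $\Hom_\F(P^\bullet,S)$, and the image of this extension is $(P\phi)^\bullet$. If $P\in\F^{cr}$, then $P^\bullet=P$.
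\item[(e)] $\F$ is generated by the groups $\Aut_\F(R)$ with $R\in\F^{cr}$.
\item[(f)] If $P\leq Q$, $P\in\F^c$, and $\phi\in\Hom_\F(Q,S)$ is the identity on $P$, then $\phi=c_z$ for some $z\in Z(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a)--(e) see \cite[Sections~1--3]{BLO3} and \cite[Lemma~1.7, Theorem~2.3]{BLO4}. For $P\unlhd Q$, part (f) is \cite[Lemma~2.4]{BLO4}. The general case follows from this and (d) by going up the chain $P_0=P$, $P_{i+1}=N_Q(P_i)^\bullet\cap Q$, which reaches $Q$ after finitely many steps.
\end{proof}

\begin{lemma}\label{CentricInC}
Let $P$ be fully centralized and $Z(P)\leq Q\leq C_S(P)$. Then $Q\in C_\F(P)^c$ if and only if $PQ\in\F^c$. In particular, $P\in\F^c$ if $C_S(P)\leq P$.
\end{lemma}

\begin{proof}
The subgroup $Q$ is centric in $C_\F(P)$ if and only if $C_S(PQ')\leq PQ'$ for all $C_\F(P)$-conjugates $Q'$ of $Q$. This holds if $PQ\in\F^c$. Conversely, let $X$ be an $\F$-conjugate of $PQ$. By Lemma~\ref{Facts}(c), some morphism defined on $XC_S(X)$ takes $X$ to such a subgroup $PQ'$. So the condition implies $C_S(X)\leq X$.
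\end{proof}

\begin{definition}\label{TC}
Let $\Delta$ be closed. A \textit{transporter category} is a category $\T$ with object set $\Delta$, together with functors $\epsilon\colon\T_\Delta(S)\rightarrow\T$ and $\rho\colon\T\rightarrow\F$, such that the following hold for all $P,Q\in\Delta$.
\begin{itemize}
\item[(A1)] On objects, $\epsilon$ is the identity and $\rho$ is the inclusion.
\item[(A2)] The groups $E(P)=\ker(\Aut_\T(P)\rightarrow\Aut_\F(P))$ and $E(Q)$ both act freely on $\Hom_\T(P,Q)$, and $\rho$ identifies the set of $E(P)$-orbits with $\Hom_\F(P,Q)$.
\item[(B)] $\epsilon$ is injective on morphism sets, and $\rho(\epsilon(s))=c_s$.
\item[(C)] $\epsilon(x)\circ\psi=\psi\circ\epsilon(x\rho(\psi))$ for $\psi\in\Hom_\T(P,Q)$ and $x\in P$.
\item[(II)] If $P\unlhd P_1\leq S$, $Q\unlhd Q_1\leq S$, and $\psi\colon P\rightarrow Q$ is an isomorphism with $\psi^{-1}\circ\epsilon(P_1)\circ\psi\leq\epsilon(Q_1)$, then $\psi$ extends to a morphism $P_1\rightarrow Q_1$.
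\end{itemize}
A \textit{morphism} of transporter categories is a functor commuting with $\epsilon$ and $\rho$.
\end{definition}

Extensions and restrictions refer to the inclusions $\epsilon(1)$. By (A2), all morphisms are monomorphisms, lifts of isomorphisms are isomorphisms, and $\psi\colon P\rightarrow Q$ has a unique restriction $P_0\rightarrow Q_0$ whenever $P_0\leq P$ and $Q_0\leq Q$ are objects with $P_0\rho(\psi)\leq Q_0$. We identify $N_S(P)$ with its image in $\Aut_\T(P)$. If $\F_S(G)=\F$, then $\T_\Delta(G)$ is a transporter category with $E(P)=C_G(P)$.

A \textit{transporter system} satisfies two more axioms. The Sylow axiom amounts to saying that $N_S(P)$ has finite index prime to $p$ in $\Aut_\T(P)$ for $P\in\Delta\cap\F^f$. The continuity axiom is vacuous for finite $S$ and will not be needed.

\begin{lemma}\label{Local}
Let $P$ be an object of a transporter category $\T$, and set $M=\Aut_\T(P)$. Then $\F_{C_S(P)}(E(P))=C_\F(P)$. If $P\unlhd Q\leq S$, then restriction identifies the stabilizer of $P$ in $\Aut_\T(Q)$ with $N_M(Q)$, and $E(Q)$ with $C_M(Q)=C_{E(P)}(Q)$.
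\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ lie between $P$ and $N_S(P)$. If $\psi\colon Q\rightarrow Q'$ restricts to $m\in M$, then $x^m=x\rho(\psi)$ for $x\in Q$ by (C). So $m$ determines $\rho(\psi)$, and then $\psi$ by (A2). By (II), each $m\in N_M(Q,Q')$ arises in this way. All assertions follow.
\end{proof}

Suppose that $\F^{cr}\subseteq\Delta\subseteq\F^c$. If (A1), (A2), (B) and (C) hold with $E(P)=Z(P)$ for all $P$, then $\T$ is a transporter system \cite[Corollary~A.5]{BLO4}, and hence a linking system. For $\Delta=\F^c$, this is the definition of a \textit{centric linking system}.

\begin{theorem}[\cite{Ch1,O,GL,LL}]\label{Centric}
A centric linking system associated to $\F$ exists, and any two are isomorphic as transporter categories.
\end{theorem}

Isomorphisms of centric linking systems are often only required to respect $\rho$ and the maps $P\rightarrow\Aut_\T(P)$. This makes no difference. After conjugation by suitable elements $z_P\in Z(P)$, such an isomorphism preserves the inclusions $P\rightarrow S$, and then it commutes with $\epsilon$ because restrictions are unique.

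\section{Simplicial groups of homotopy characteristic $p$}\label{Charp}

In this section we prove Proposition~\ref{Basic}. Let $G$ be a simplicial group over $\F$, and let $\Delta$ be closed. The category $\T_\Delta(G_n)$ is equivalent to the transporter category of $G_n$ on all of $\cS_\Delta(G)_n$, whose nerve is the Borel construction of that poset. This is natural in $n$, so there is a homotopy fibre sequence
\begin{equation}\label{Borel}
|\cS_\Delta(G)|\longrightarrow|\T_\Delta(G)|\longrightarrow BG.
\end{equation}
By (A2), the simplicial set $\Hom_\T(P,Q)$ in a simplicial transporter category is a disjoint union of copies of $E(P)$ indexed by $\Hom_\F(P,Q)$. So a morphism is a weak equivalence as soon as it is one on $E(P)$ for each $P\in\Delta\cap\F^f$. In that case it induces a homotopy equivalence of nerves.

\begin{lemma}\label{Whitehead}
Let $G$ and $G'$ be simplicial groups over $\F$ of homotopy characteristic $p$. Then $\L=\pi_0\T_{\F^c}(G)$ is a centric linking system and $BG\simeq|\L|$. Each homomorphism $G\rightarrow G'$ which is the identity on $S$ is a weak equivalence.
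\end{lemma}

\begin{proof}
By (C1), $\L$ is a centric linking system, and $\T_{\F^c}(G)\rightarrow\L$ and $\T_{\F^c}(G)\rightarrow\T_{\F^c}(G')$ are weak equivalences. By (C2) and \eqref{Borel}, the map $|\T_{\F^c}(G)|\rightarrow BG$ is a homotopy equivalence, and likewise for $G'$.
\end{proof}

\begin{lemma}\label{NormalCentric}
Let $H\geq S$ be a group with $\F_S(H)=\F$. Suppose that $O\leq S$, $O\unlhd H$ and $C_H(O)\leq O$. Then $H$ has homotopy characteristic $p$.
\end{lemma}

\begin{proof}
For $Q\in\F^c$, Lemma~\ref{Facts}(f) gives $C_H(Q)=Z(Q)C_H(QO)\leq S$. So $C_H(Q)=Z(Q)$. The inequalities $X\leq XO\geq O$ contract $\cS_{\F^c}(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Basic}]
Parts (b) and (c) follow from Lemma~\ref{Whitehead} applied to the systems $C_\F(P)$. For (a), let $P\in\F^f$ be an object of a linking system $\T$. Set $M=\Aut_\T(P)$ and $O=O_p(M)\cap E(P)$. By the Sylow axiom, $M$ is a torsion group and $O\leq C_S(P)$. A $p'$-element of $C_{E(P)}(O)$ centralizes $O$ and $O_p(M)/O$. So it centralizes $O_p(M)$ and is trivial. Hence $C_{E(P)}(O)$ is a normal $p$-subgroup of $M$, and it lies in $O$. Now Lemmas~\ref{Local} and \ref{NormalCentric} apply to $E(P)$.
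\end{proof}

\section{Posets of $p$-subgroups and centralizers}\label{Posets}

\noindent\textbf{In this section, $G$ is a simplicial group over $\F$ such that}
\begin{equation}\label{Bullet}
(P^\bullet)^g=(P^g)^\bullet\quad\mbox{whenever $g\in G_n$ and $P,P^g\leq S$.}
\end{equation}

Our goal is Proposition~\ref{Recognition}. Let $\cS$ be the simplicial poset of all conjugates of subgroups of $S$. Each $P\in\cS_0$ is regarded as a constant subgroup of $G$, and we set
\[C(P)=C_G(P),\qquad N(P)=N_G(P),\qquad W(P)=C(P)/Z(P).\]
Then $N(P)/C(P)$ is constant, and $Z(P)\rightarrow C(P)$ is a weak equivalence if and only if $W(P)$ is contractible. A simplicial subgroup $H$ is called \textit{$P$-local} if $PC(P)\leq H\leq N(P)$. We write $\cS(H)$ for the subposet of members of $\cS$ contained in $H$. A member of $\cS$ is \textit{centric} if it is conjugate to a member of $\F^c$.

By \eqref{Bullet}, the operation $X\mapsto X^\bullet$ extends equivariantly to $\cS$. For $P\in\cS_0$ we have $N(P)\leq N(P^\bullet)$, and $C(P)=C(P^\bullet)$ by the uniqueness in Lemma~\ref{Facts}(d). Let $d(P)$ be the largest length of a chain $P^\bullet=X_0<X_1<\dots<X_d$ in $\cS_0$ with $X_i=X_i^\bullet$ for all $i$. It is finite by Lemma~\ref{Facts}(a),(d).

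A simplicial operator maps each $X\in\cS_n$ isomorphically onto its image and is the identity on constant subgroups. So the operations used below, such as $X\mapsto N_X(P)$ and $X\mapsto X^\bullet\cap H$ on $\cS_{\geq P}$ for $P$-local $H$, commute with simplicial operators. Comparable maps of simplicial posets are homotopic. For example, let $P\leq Q$ in $\cS_0$, and let $H\geq Q$ be $P$-local or equal to $G$. Then $N_H(Q)$ is $Q$-local, and the map $X\mapsto N_X(Q)$ gives
\begin{equation}\label{Link}
\cS(H)_{>Q}\simeq\cS(N_H(Q))_{>Q}.
\end{equation}

We first need a simplicial form of Quillen's fibre lemma \cite{Q}.

\begin{lemma}\label{Fibre}
Let $P\in\cS_0$, and let $\cU\subseteq\cV$ be $C(P)$-invariant simplicial subposets of $\cS_{\geq P}$. If $\cU_{\geq Q}$ is contractible for each $Q\in\cV_0$, then $\cU\rightarrow\cV$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\pi\colon G_n\rightarrow G_0\leq G_n$ be the retraction given by a vertex of $\Delta^n$. Let $X=R^g\in\cV_n$ with $R\leq S$. Since $\pi$ fixes $P$ and $P^{g^{-1}}\leq S$ elementwise, $c=(g\pi)^{-1}g$ centralizes $P$. Moreover $X=(X\pi)^c$ and $X\pi\in\cV_0$.

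Let $Y$ be the trisimplicial set of chains $V_0\leq\dots\leq V_k\leq U_0\leq\dots\leq U_l$ with $V_i\in\cV_n$ and $U_j\in\cU_n$. Its projections to $|\cU|$ and $|\cV|$ are homotopic as maps to $|\cV|$. The first projection is a homotopy equivalence, since for fixed $l$ and $n$ its fibres are the nerves of the posets $(\cV_n)_{\leq U_0}$.

For the second projection, fix $k$ and take the diagonal in $l$ and $n$. Consider the pullback over an $n$-simplex $V_0\leq\dots\leq V_k=X$. Conjugation by the images of $c$ under the simplicial operators identifies it with the product of $\Delta^n$ and the diagonal nerve of $\cU_{\geq X\pi}$. So the pullback over every simplex is contractible, and the second projection is a homotopy equivalence too.
\end{proof}

\begin{lemma}\label{Prune}
Let $H$ be $P$-local and $\cX=\cS(H)_{\geq P}$. Let $\cU\subseteq\cV$ be $C(P)$-invariant simplicial subposets of $\cX$ which are closed under overgroups in $\cX$. If $\cX_{>Q}$ is contractible for each $Q\in\cV_0\setminus\cU_0$, then $\cU\rightarrow\cV$ is a homotopy equivalence.
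\end{lemma}

\begin{proof}
By Lemma~\ref{Fibre}, it suffices to show that $\cU_{\geq Q}$ is contractible for $Q\in\cV_0$. We use induction on $d(Q)$. The map $X\mapsto X^\bullet\cap H$ shows that $\cU_{\geq Q}\simeq\cU_{\geq Q^\bullet\cap H}$. So we may assume $Q=Q^\bullet\cap H$. If $Q\in\cU_0$, then $Q$ is a least element of $\cU_{\geq Q}$. Otherwise $\cU_{\geq Q}\subseteq\cX_{>Q}$. Each $Q'\in(\cX_{>Q})_0$ lies in $\cV_0$ and satisfies $Q'^\bullet>Q^\bullet$, so $\cU_{\geq Q'}$ is contractible by induction. Lemma~\ref{Fibre}, with $Q$ in place of $P$, now gives $\cU_{\geq Q}\simeq\cX_{>Q}$, which is contractible.
\end{proof}

For a finite group $A$, let $\cP(A)$ be the poset of non-trivial $p$-subgroups of $A$. It is contractible if $O_p(A)\neq 1$ \cite{Q}.

\begin{lemma}\label{CentricLink}
Let $Q\in\cS_0$ be centric, and suppose that $W(X)$ is contractible for all $X\in\cS_0$ with $X>Q$. Then, for each $Q$-local $H$, the Borel construction $|\cS(H)_{>Q}|_{hW(Q)}$ is homotopy equivalent to $|\cP(\Out_H(Q))|$.
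\end{lemma}

\begin{proof}
For $X\in\cS(H)_{>Q}$ we have $X/Q\cong\Out_X(Q)$. So $X\mapsto\Out_X(Q)$ is a $W(Q)$-invariant map to the constant poset $\cP(\Out_H(Q))$, and a chain is determined by its image and its largest member. By the Sylow condition in Lemma~\ref{Facts}(b), the map is surjective in degree $0$.

Suppose that $X$ and $X'$ in degree $n$ have the same image. Choose $g,g'\in G_n$ with $X^g,X'^{g'}\leq S$, and set $\phi=c_{g^{-1}g'}\colon Q^g\rightarrow Q^{g'}$. Then $X^g\leq N_\phi$, and $Q^{g'}$ is fully centralized as it is centric. So $\phi$ extends to a map $c_h\colon X^g\rightarrow S$ with $h\in G_0$. The subgroups $X^{gh}$ and $X'^{g'}$ of $N_S(Q^{g'})$ contain $C_S(Q^{g'})$ and induce the same automorphisms of $Q^{g'}$, so they are equal. Thus $ghg'^{-1}\in C(Q)_n$ conjugates $X$ to $X'$.

Hence the simplicial set of chains over a given chain of $\cP(\Out_H(Q))$ is a single $W(Q)$-orbit, namely the orbit of some $X\in\cS_0$. By Lemma~\ref{Facts}(f), the stabilizer is $Z(Q)C(X)/Z(Q)\cong W(X)$. The Borel construction of this orbit is $BW(X)$, which is contractible. The assertion follows.
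\end{proof}

\begin{prop}\label{Recognition}
Suppose that $W(Q)$ is contractible for each $Q\in\F^{cr}$, and that $\cS_{>R}$ is contractible for each $R\leq S$ with $R\notin\F^{cr}$. Then, for each $P\in\F^f$, the simplicial group $C(P)$ over $C_\F(P)$ has homotopy characteristic $p$.
\end{prop}

\begin{proof}
\noindent{\em Step 1:} We show by induction on $d(Q)$ that $W(Q)$ is contractible for all centric $Q\in\cS_0$. We may assume $Q\leq S$. As $C(Q)=C(Q^\bullet)$, also $Z(Q)=C_S(Q)=Z(Q^\bullet)$. So we may assume $Q=Q^\bullet$, and $Q\notin\F^{cr}$. By induction, Lemma~\ref{CentricLink} applies with $H=N(Q)$. The poset $\cS(H)_{>Q}$ is contractible by hypothesis and \eqref{Link}. So $BW(Q)\simeq|\cP(\Out_\F(Q))|$, which is contractible because $Q$ is not radical.

\smallskip

\noindent{\em Step 2:} We show by induction on $d(R)$ that $\cS(H)_{>R}$ is contractible whenever $R\in\cS_0$ is not centric and $H$ is $R$-local. We may assume $R\in\F^f$, so that $C_S(R)\not\leq R$ by Lemma~\ref{CentricInC}.

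If $R^\bullet\cap H>R$, then $X\leq X^\bullet\cap H\geq R^\bullet\cap H$ is a contraction. Suppose $R^\bullet\cap H=R$. Then $C_S(R^\bullet)=C_S(R)\not\leq R^\bullet$, so $R^\bullet$ is not centric. The group $HR^\bullet$ is $R^\bullet$-local, and $X\mapsto XR^\bullet$ is an isomorphism $\cS(H)_{>R}\rightarrow\cS(HR^\bullet)_{>R^\bullet}$ with inverse $X\mapsto X\cap H$. Here $XR^\bullet\in\cS$ because $XR^\bullet\leq X^\bullet$. So we may assume $R=R^\bullet$.

Set $\cV=\cS(H)_{>R}$ and $\cU=\{X\in\cV\colon C_X(R)\not\leq R\}$. We claim that $\cU\simeq\cV$. By Lemma~\ref{Prune} and \eqref{Link}, we have to show that $\cS(N_H(Q))_{>Q}$ is contractible for $Q\in\cV_0\setminus\cU_0$. If $Q$ is not centric, this holds by induction, as $d(Q)<d(R)$.

Let $Q$ be centric. By Step~1 and Lemma~\ref{CentricLink}, it suffices to prove $O_p(\Out_H(Q))\neq 1$. Using Lemma~\ref{Facts}(b), we conjugate $R$, $Q$ and $H$ so that $R\in\F^f$ and $Q\leq N_S(R)$. The automorphisms in the torsion group $\Aut_H(Q)$ which are trivial on $R$ and on $Q/R$ form a normal $p$-subgroup $A$. As $C_Q(R)\leq R$ and $C_S(R)\not\leq R$, we have $Q<QC_S(R)$. So there is $y\in C_S(R)\setminus Q$ normalizing $Q$. Then $[Q,y]\leq C_Q(R)\leq R$, that is, $c_y\in A$. Since $C_S(Q)\leq Q$, the automorphism $c_y$ is not inner. This proves the claim.

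The map $X\mapsto RC_X(R)$ gives $\cU\simeq\cS(RC(R))_{>R}$. So the homotopy type of $\cS(H)_{>R}$ does not depend on $H$. For $H=N(R)$ this poset is contractible by hypothesis and \eqref{Link}. This completes Step~2.

\smallskip

\noindent{\em Step 3:} Let $P\in\F^f$. If $Q\in C_\F(P)^c$, then $PQ\in\F^c$ by Lemma~\ref{CentricInC}, and $Z(Q)=Z(PQ)$. As $C_{C(P)}(Q)=C(PQ)$, Step~1 gives (C1) for $C(P)$.

Let $\cV=\cS(PC(P))_{\geq P}$, and let $\cU$ consist of the centric members of $\cV$. By Step~2, \eqref{Link} and Lemma~\ref{Prune}, we have $\cU\simeq\cV$. So $\cU$ is contractible, because $P$ is a least element of $\cV$. Let $X\in\cU_n$ and $X^g\leq S$. Then $X^g\leq P^gC_S(P^g)$, and $c_{g^{-1}}\colon P^g\rightarrow P$ extends to $X^g$ by Lemma~\ref{Facts}(c). Hence $X$ is $C(P)_n$-conjugate to a subgroup of $PC_S(P)$. By Lemma~\ref{CentricInC}, $X\mapsto C_X(P)$ is therefore an isomorphism from $\cU$ to $\cS_{C_\F(P)^c}(C(P))$, with inverse $Y\mapsto PY$. This gives (C2).
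\end{proof}

\section{Construction of simplicial linking systems}\label{Construction}

\noindent\textbf{In this section, $\Delta$ is closed and contains $\F^{cr}$.}

\smallskip

We prove Theorem~\ref{ThA} by resolving a transporter category by transporter categories of HNN extensions. Let $\Phi$ be the disjoint union of the sets $\Hom_\F(P,S)$ with $P\in\F^{cr}$. A \textit{$\Phi$-set} is a set $I$ with a surjection onto $\Phi$, written $i\mapsto(\phi_i\colon P_i\rightarrow S)$. Maps of $\Phi$-sets are maps over $\Phi$. As in \cite{LS}, set
\[G(I)=\langle S,\ t_i\ (i\in I)\mid x^{t_i}=x\phi_i\mbox{ for }x\in P_i\rangle.\]
A transporter category $\T$ with object set $\Delta$ yields the $\Phi$-set
\[U(\T)=\coprod_{P\in\F^{cr}}\Hom_\T(P,S).\]

\begin{lemma}\label{Free}
Let $I$ be a $\Phi$-set and $G=G(I)$.
\begin{itemize}
\item[(a)] We have $S\leq G$ and $\F_S(G)=\F$, and $G$ satisfies \eqref{Bullet}.
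\item[(b)] For each map of $\Phi$-sets $I\rightarrow U(\T)$, $i\mapsto\psi_i$, there is a unique morphism $\T_\Delta(G)\rightarrow\T$ sending $t_i\in N_G(P_i,S)$ to $\psi_i$ for all $i$.
\item[(c)] Let $R\leq S$, and let $\cX$ be a poset of subgroups of $G$, each of which contains $R$ and is conjugate into $S$. If $\cX$ includes all those conjugates of members of $\F^{cr}$ which contain $R$, then $\cX$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
We use the standard theory of HNN extensions \cite{Se}. The group $G$ contains $S$ and acts without inversions on its Bass--Serre tree $Y$. The stabilizers of vertices and edges are conjugates of members of $\F^{cr}$, as $S\in\F^{cr}$.

Consider words in the letters $s\in S$, $t_i$ and $t_i^{-1}$, and give these letters the domains $S$, $P_i$ and $P_i\phi_i$ respectively. Call a word $a_1\cdots a_k$ \textit{admissible at $P\leq S$} if $P^{a_1\cdots a_{j-1}}$ lies in the domain of $a_j$ for each $j$. If $P,P^g\leq S$, then $P$ fixes two vertices of $Y$ and hence the geodesic joining them. This says that each reduced word for $g$ is admissible at $P$. So $\F_S(G)\subseteq\F$, and equality holds by Lemma~\ref{Facts}(e). Each domain $X$ satisfies $X=X^\bullet$, so applying Lemma~\ref{Facts}(d) letter by letter gives \eqref{Bullet}. This proves (a).

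Let $w$ be a word for $g$ which is admissible at $P\in\Delta$. Define $w_P\in\Hom_\T(P,P^g)$ by composing the restrictions of the morphisms $\epsilon(s)$ and $\psi_i$, and inverses of such restrictions, as prescribed by $w$. Admissibility and $w_P$ are preserved when adjacent letters from $S$ are multiplied. By axiom (C), they are also preserved by the substitutions
\[xt_i\leftrightarrow t_i(x\phi_i),\qquad t_i^{-1}x\leftrightarrow(x\phi_i)t_i^{-1},\qquad t_i^{-1}xt_i\rightarrow x\phi_i,\qquad t_i(x\phi_i)t_i^{-1}\rightarrow x\]
with $x\in P_i$. These moves take any word to a reduced word. Two reduced words for the same element are related by multiplications and factorizations in $S$ and by the first two substitutions. So $w_P$ depends only on $g$ and $P$. Sending $g\in N_G(P,Q)$ to $w_P$ followed by the inclusion $P^g\rightarrow Q$ defines the morphism required in (b). It is unique, since morphisms of transporter categories preserve restrictions.

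For (c), send each cell of the fixed subtree $Y^R$ to its stabilizer. This is an order-reversing map to $\cX$. The preimage of $\cX_{\geq Q}$ is the poset of cells of $Y^Q$, which is a non-empty tree for each $Q\in\cX$. By Quillen's fibre lemma, $|\cX|\simeq Y^R$ is contractible.
\end{proof}

By Lemma~\ref{Free}(b), the functor $F\colon I\mapsto\T_\Delta(G(I))$ is left adjoint to $U$. The comonad $FU$ gives an augmented simplicial object $(FU)^{n+1}(\T)\rightarrow\T$. After applying $U$ it has an extra degeneracy, so the augmentation becomes a weak equivalence \cite[Section~8.6]{W}.

The images of the $t_i$ under a morphism $F(I)\rightarrow F(I')$ satisfy the defining relations of $G(I)$. So, by Lemma~\ref{Free}(b), the morphism is induced by a unique homomorphism $G(I)\rightarrow G(I')$ which is the identity on $S$. Therefore the above simplicial object is $\T_\Delta(\GG(\T))$ for a simplicial group $\GG(\T)$ with
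\[\GG(\T)_n=G(U(FU)^n(\T)).\]
If $\T$ is itself simplicial, we apply this construction in each degree and let $\GG(\T)$ be the diagonal. In both cases we obtain a natural morphism
\[\eta_\T\colon\T_\Delta(\GG(\T))\rightarrow\T.\]
For $Q\in\F^{cr}$ it is a weak equivalence on the morphisms from $Q$ to $S$. Taking the fibre over the inclusion, we see that $C_{\GG(\T)}(Q)\rightarrow E(Q)$ is a weak equivalence.

Note that $\GG(\T)=\GG(\T^c)$. Indeed, $U$ only involves centric objects, and the morphisms in Lemma~\ref{Free}(b) are compatible with passing from $\Delta$ to $\Delta\cap\F^c$ because they are unique.

\begin{theorem}\label{Resolution}
Let $\T$ be a simplicial transporter category with object set $\Delta$ such that $Z(Q)\rightarrow E(Q)$ is a weak equivalence for each $Q\in\F^{cr}$. Set $G=\GG(\T)$. Then, for each closed $\Gamma\supseteq\F^{cr}$, the category $\T_\Gamma(G)$ is a simplicial linking system, and $|\T_\Gamma(G)|\rightarrow BG$ is a homotopy equivalence. In particular, $G$ has homotopy characteristic $p$.
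\end{theorem}

\begin{proof}
Each $G_n$ has the form $G(I)$. By Lemma~\ref{Free}(a), $G$ is a simplicial group over $\F$ satisfying \eqref{Bullet}. By Lemma~\ref{Free}(c), the posets $\cS_\Gamma(G)$, and $\cS_{>R}$ for $R\notin\F^{cr}$, are contractible in each degree and hence contractible. For $Q\in\F^{cr}$, the second map in $Z(Q)\rightarrow C_G(Q)\rightarrow E(Q)$ and the composite are weak equivalences, so $W(Q)$ is contractible. Now apply Proposition~\ref{Recognition} and \eqref{Borel}. The last assertion is the case of the trivial subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $\L$ be a centric linking system. Theorem~\ref{Resolution} shows that $G=\GG(\L)$ satisfies (c). This also gives the existence in (a).

Let $\T$ be any simplicial linking system with object set $\Delta$. For a centric object $Q$, condition (C1) says that $Z(Q)\rightarrow E(Q)$ is a weak equivalence. So $\L_0=\pi_0(\T^c)$ is a linking system with object set $\Delta_0=\Delta\cap\F^c$ and with $E(Q)=Z(Q)$ for all objects $Q$. The morphism $\T^c\rightarrow\L_0$ induces the second arrow in
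\[\T\xleftarrow{\ \eta_\T\ }\T_\Delta(\GG(\T))=\T_\Delta(\GG(\T^c))\longrightarrow\T_\Delta(\GG(\L_0)).\]
All terms are simplicial linking systems by Theorem~\ref{Resolution}. So both arrows are weak equivalences by Proposition~\ref{Basic}(b).

In the same way $\eta_{\L_0}$ is a weak equivalence, whence $\L_0\cong\pi_0\T_{\Delta_0}(\GG(\L_0))$. The latter is a full subcategory of $\pi_0\T_{\F^c}(\GG(\L_0))$, which is isomorphic to $\L$ by Lemma~\ref{Whitehead} and Theorem~\ref{Centric}. So $\L_0$ is isomorphic to the full subcategory of $\L$ on $\Delta_0$. It follows that $\GG(\L_0)\cong G$ by an isomorphism which is the identity on $S$. Hence $\T$ is weakly equivalent to $\T_\Delta(G)$, and (a) holds.

It remains to check (b) for $\T=\T_\Delta(G)$. By Theorem~\ref{Resolution}, the second map in $|\T_{\Delta'}(G)|\rightarrow|\T_\Delta(G)|\rightarrow BG$ and the composite are homotopy equivalences. Finally, $BG\simeq|\L|$ by Lemma~\ref{Whitehead}.
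\end{proof}

\section{The proof of Theorem~\ref{ThB}}\label{Converse}

\noindent\textbf{In this section, $S$ is finite, and $\T$ is a transporter system with object set $\Delta$ such that $\T^c$ is a linking system. The letter $\ell$ denotes a prime different from $p$.}

\smallskip

If $\T$ is not a linking system, we will find an $\ell$-group of automorphisms in $\T$ which cannot be moved to a centric object. We begin by showing that homology detects such a group.

\subsection{Subgroups of order prime to $p$}

Let $A$ be a finite $\ell$-group. Consider pairs $(P,\alpha)$ where $P\in\Delta$ and $\alpha\colon A\rightarrow\Aut_\T(P)$ is a homomorphism. If $P\unlhd Q\leq S$ and $A\alpha$ normalizes $Q$, then Lemma~\ref{Local} turns $(P,\alpha)$ into a pair $(Q,\alpha)$. Call a property of pairs \textit{invariant} if it is preserved by the isomorphisms of $\T$ and if, in this situation, it holds for $(P,\alpha)$ exactly when it holds for $(Q,\alpha)$.

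\begin{lemma}\label{Detect}
Suppose that an invariant property holds for some pair, but for no pair $(P,\alpha)$ with $P\in\F^c$. Then $|\T^c|\rightarrow|\T|$ is not an isomorphism in mod $\ell$ homology.
\end{lemma}

\begin{proof}
Let $\Rep(A,\T)$ be the set of components of the category of functors from $A$ to $\T$. Each morphism of $\T$ is an isomorphism followed by an inclusion, and each $A$-invariant inclusion $P\leq Q$ is refined by the $A$-invariant series of iterated normalizers of $P$ in $Q$. So an invariant property is constant on components. Hence $\Rep(A,\T^c)\rightarrow\Rep(A,\T)$ is not surjective. It now suffices to see that the natural map $\Rep(A,\T)\rightarrow[BA,|\T|^\wedge_\ell]$ is bijective, and likewise for $\T^c$.

By \cite{Sl}, $|\T|$ is a homotopy colimit of spaces $B\Aut_\T(\sigma)$ over the finite poset of isomorphism classes of chains $\sigma$ of non-isomorphisms in $\T$. For a finite group $H$ and an $\ell$-group $A_0$, the space $\operatorname{Map}(BA_0,BH^\wedge_\ell)$ is equivalent to the disjoint union of the spaces $BC_H(A_0\alpha)^\wedge_\ell$ with $[\alpha]\in\Rep(A_0,H)$ \cite[Proposition~2.1]{BLO1}. So it is $\ell$-complete, with finite mod $\ell$ cohomology in each degree. For a diagram over a finite poset whose values have this property, $\operatorname{Map}(BA,-)$ commutes with the homotopy colimit after $\ell$-completion \cite[Proposition~4.2]{BLO2}. Thus the composite
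\[\operatorname{colim}_{[\sigma]}\Rep(A,\Aut_\T(\sigma))\longrightarrow\Rep(A,\T)\longrightarrow[BA,|\T|^\wedge_\ell]\]
is bijective. The first map is surjective, so the second is bijective.
\end{proof}

\subsection{Components}

For a finite group $H$, let $J(H)$ be the preimage of the product of the components of $H/O_{p'}(H)$. Let $D(H)$ be this product modulo its center. It is a direct product of non-abelian simple groups of order divisible by $p$, which we call its \textit{factors}. The group $J(H)$ is generated by $p'$-elements and centralizes $O_p(H)$. It is trivial if and only if $H$ has characteristic $p$.

Let a $p$-group $Q$ act on $H$. Projection to the factors gives
\begin{equation}\label{Orbits}
C_{D(H)}(Q)\cong\prod_K C_K(N_Q(K)),
\end{equation}
where $K$ runs through representatives of the $Q$-orbits of factors of $D(H)$. We use the $L_{p'}$-balance theorem \cite[Section~5]{GLS2} in the form
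\[J(C_H(Q))=O_{p'}(C_H(Q))\,J(C_{J(H)}(Q)).\]

\begin{lemma}\label{Balance}
Let a $p$-group $Q$ act on a finite group $H$. Set $J=J(H)$ and $D=D(H)$.
\begin{itemize}
\item[(a)] There is a natural isomorphism $D(C_H(Q))\cong D(C_D(Q))$.
\item[(b)] A $p'$-element of $C_J(Q)$ whose image lies in $J(C_D(Q))$ lies in $J(C_H(Q))$.
\item[(c)] If $\ell$ divides $|\Out(K)|$ for no factor $K$ of $D$, then each $\ell$-element of $J(C_H(Q))$ lies in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to the semidirect product, we may assume $Q\leq H$. By coprime action we may also assume $O_{p'}(H)=1$. Then $Z=Z(J)$ is a $p$-group and $D=J/Z$. Set
\[C^*=\{h\in C_H(Z)\colon [Q,h]\leq Z\}.\]
The map $h\mapsto[-,h]$ is a homomorphism from $C^*$ to the $p$-group of all maps $Q\rightarrow Z$, with kernel $C_H(QZ)$. So $C_J(Q)\rightarrow C_D(Q)$ has a normal image of $p$-power index, and its kernel is a central $p$-group. It therefore maps $J(C_J(Q))$ onto $J(C_D(Q))$, and all $p'$-elements in the preimage of the latter lie in the former. Together with $L_{p'}$-balance, this gives (a) and (b).

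For (c), it suffices by $L_{p'}$-balance to consider an $\ell$-element $x$ of $Y=O_{p'}(C_H(Q))$. As $Y$ centralizes $C_{O_p(H)}(Q)$, it centralizes $O_p(H)$ by Thompson's $A\times B$ lemma. So $Y\unlhd C_H(QZ)\unlhd C^*$, and $x\in O_{p'}(C^*)$.

Let $\Omega$ be a $Q$-orbit of factors of $D$. Choose $y\in J$ whose image is an element of order $p$ in the product of $\Omega$ which is centralized by $Q$. Then $y\in C^*$, so $[y,x]$ is a $p'$-element. If $\Omega^x\neq\Omega$, its image in $D$ would have order $p$. So $\Omega^x=\Omega$. As $|\Omega|$ is a power of $p$, the element $x$ fixes a member of $\Omega$, and then all members because it commutes with $Q$. By the hypothesis on $\ell$, it follows that $x$ induces an inner automorphism on $J$. Hence $x\in JC_H(F^*(H))\leq JO_p(H)$, and so $x\in J$.
\end{proof}

\subsection{Simple groups}

Here $K$ denotes a non-abelian finite simple group of order divisible by $p$. Let $\Lie(p)$ be the class of simple groups isomorphic to a group of Lie type in characteristic $p$ or to the derived subgroup of such a group.

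Write $K'\prec K$ if $K'$ is a factor of $D(C_K(U))$ for some non-trivial $p$-subgroup $U$ of $\Aut(K)$. Then $|K'|<|K|$. By Lemma~\ref{Balance}(a), applied along a composition series of $U$, the group $K'$ is reached from $K$ by steps in which $|U|=p$. The centralizers in symmetric groups show that $K'$ is alternating if $K$ is.

We use three standard facts about $K\in\Lie(p)$. They follow from the order formulas, the Borel--Tits theorem, and the description of the centralizers of field, graph-field and graph automorphisms; see \cite[Sections~2.2, 2.5, 3.1 and 4.9]{GLS3}, and \cite{Atlas} for the small groups.

\begin{itemize}
\item[(L1)] Let $t\in\Aut(K)$ have order $p$, and set $C=C_K(t)$. Then $F^*(C)=O_p(C)$, or $C$ is almost simple with socle in $\Lie(p)$, or $C/O_{p'}(C)$ is a $p$-group. The last possibility accounts for $S_3$, $D_{10}$ and $U_3(2)$ when $p=2$, and for $A_4$ when $p=3$. In particular, $K'\prec K$ implies $K'\in\Lie(p)$.

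\item[(L2)] Write the order formula of $K$ in terms of cyclotomic polynomials $\Phi_i(q)$, where $q=p^a$. Let $h$ be the largest index which occurs, and set $e(K)=ah$. The orders of the $p$-local subgroups of $K$ involve only $p$ and prime divisors of the $\Phi_i(q)$ with $i<h$. Each prime divisor of $|\Out(K)|$ is at most $e(K)$.

\item[(L3)] For $p=2$, the groups with $e(K)=6$ are
\[L_2(8),\quad G_2(2)',\quad U_4(2),\quad L_3(4),\quad Sp_6(2),\quad L_6(2),\quad \Omega_8^+(2).\]
The only relations $K'\prec K$ with $e(K)\leq 6$ are
\begin{gather*}
Sp_6(2)\prec L_6(2),\ \Omega_8^+(2);\qquad L_3(2),\ L_2(4)\prec L_3(4);\\
Sp_4(2)'\prec L_4(2),\ L_5(2),\ U_4(2).
\end{gather*}
For $K'=Sp_6(2)$ we have $|U|=2$ and $N_{\Aut(K)}(U)=U\times K'$.
\end{itemize}

Say that $\ell$ \textit{isolates} $K$ if a Sylow $\ell$-subgroup of $K$ normalizes no non-trivial $p$-subgroup of $\Aut(K)$.

\begin{lemma}\label{Cycle}
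Let $\ell$ be odd, and let $x$ be an $\ell$-cycle which normalizes but does not centralize a $p$-subgroup $U$ of $S_n$. Then $p=2$, the number $\ell+1$ is a power of $2$, and $\langle x^U\rangle$ moves exactly $\ell+1$ points.
\end{lemma}

\begin{proof}
The $U$-conjugates of $\langle x\rangle$ are Sylow subgroups of $X=\langle x^U\rangle=[U,x]\langle x\rangle$, so they are conjugate in $X$. Hence $X$ is transitive on its support. It is primitive there, since a cycle of prime length cannot move a block with more than one point. As $O_p(X)\neq 1$, the action is affine of some degree $p^k$, and $x$ fixes $p^j$ of these points for some $j$. Now $\ell=p^k-p^j$ forces $j=0$ and $p=2$.
\end{proof}

\begin{lemma}\label{Isolate}
If $K\notin\Lie(p)$, then some prime isolates $K$, unless $p=2$ and $K\cong A_n$ for a power $n\geq 16$ of $2$.
\end{lemma}

\begin{proof}
Let $K$ be of Lie type in characteristic $r\neq p$. Suppose that $B\in\Syl_r(K)$ normalizes a $p$-subgroup $U$ of $\Aut(K)$. By Tits' lemma, the proper subgroup $(U\cap K)B$ lies in a proper parabolic subgroup $M$. Then $U\cap K$ centralizes $O_r(M)=F^*(M)$, so $U\cap K=1$. Thus $[U,B]=1$, and $U=1$ because $C_{\Aut(K)}(B)=Z(B)$; see \cite[Sections~2.6 and 3.1]{GLS3}. So $r$ isolates $K$. This covers $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$.

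Let $K=A_n$. Each $p$-subgroup of $\Aut(K)$ lies in $S_n$, since $A_6\in\Lie(2)$. If $p\geq 5$, take $\ell=3$. If $p=3$, take a prime $\ell\geq 5$ dividing $n(n-1)(n-2)$; there is one as $n\geq 5$. If $p=2$, we may assume that $n$ has an odd prime divisor $\ell$, since $A_8\in\Lie(2)$.

A Sylow $\ell$-subgroup $B$ contains $\lfloor n/\ell\rfloor$ disjoint $\ell$-cycles, and by the choice of $\ell$ their common centralizer in $S_n$ is a $p'$-group. Suppose that $B$ normalizes a $p$-subgroup $U\neq 1$. Then one of these cycles $x$ does not centralize $U$. By Lemma~\ref{Cycle}, $p=2$, and $\langle x^U\rangle$ moves exactly one point which $x$ fixes. All the cycles normalize $\langle x^U\rangle$ and centralize $x$, so they fix this point. This is impossible because $\ell$ divides $n$.

For the sporadic groups and the Tits group, define a prime $r$ as follows.
\[
\begin{array}{c|l||c|l}
r&K&r&K\\ \hline
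3&Fi_{22}&29&Ru,\ Fi_{24}'\\
5&J_2,\ McL,\ Co_1&31&O'N\\
11&M_{11},\ M_{12},\ M_{22},\ HS&37&J_4\\
13&Suz,\ {}^2F_4(2)'&47&\mathbb{B}\\
17&He,\ Fi_{23}&59&\mathbb{M}\\
19&J_1,\ J_3,\ HN,\ Th&67&Ly\\
23&M_{23},\ M_{24},\ Co_2,\ Co_3&&
\end{array}
\]
By the lists of local subgroups in \cite{Atlas} and \cite[Section~5.3]{GLS3}, no $p$-local subgroup of $\Aut(K)$ with $p\neq r$ contains a Sylow $r$-subgroup of $K$, and no $r$-local subgroup contains a Sylow $2$-subgroup of $K$. So $r$ isolates $K$ if $p\neq r$, and $2$ does if $p=r$.
\end{proof}

\subsection{Two invariant properties}

For $P\in\Delta$, set $J(P)=J(E(P))=J(\Aut_\T(P))$ and $D(P)=D(E(P))$. Then $J(P)=1$ if $P$ is centric, and $\T$ is a linking system if and only if $J(P)=1$ for all $P$. Let $\cK$ be the set of isomorphism types of the factors of the groups $D(P)$.

Consider pairs $(K,B)$, up to isomorphism, where $B$ is an $\ell$-subgroup of $\Aut(K)$. Let $U$ be a $B$-invariant $p$-subgroup of $\Aut(K)$, possibly trivial. If $K'$ is a $B$-invariant factor of $D(C_K(U))$, we say that $(K',\Aut_B(K'))$ is \textit{derived} from $(K,B)$ via $U$.

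\begin{lemma}\label{Action}
Suppose that a class $\cA$ of such pairs satisfies the following conditions.
\begin{itemize}
\item[(i)] $\cA$ contains a pair $(K,B)$ with $K\in\cK$ and $B\leq K$.
\item[(ii)] For each $(K,B)\in\cA$ and each $B$-invariant $p$-subgroup $U$ of $\Aut(K)$, some pair derived via $U$ lies in $\cA$.
\item[(iii)] If $K\in\cK$ and some pair derived from $(K,B)$ lies in $\cA$, then $(K,B)\in\cA$.
\end{itemize}
Then $|\T^c|\rightarrow|\T|$ is not an isomorphism in mod $\ell$ homology. In particular, this conclusion holds if $\ell$ isolates a member of $\cK$ which is maximal in $\cK$ under $\prec$.
\end{lemma}

\begin{proof}
Consider the following property of $(P,\alpha)$: the group $A$ normalizes a factor $K$ of $D(P)$ with $(K,\Aut_A(K))\in\cA$. By (i), it holds for a suitable $\ell$-subgroup $A$ of some $J(P)$. It fails if $P$ is centric. By Lemma~\ref{Detect}, we only need to show that it is invariant.

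Let $P\unlhd Q$, and let $A\alpha$ normalize $Q$. By Lemmas~\ref{Local} and \ref{Balance}(a), there is an $A$-equivariant isomorphism $D(Q)\cong D(C_{D(P)}(Q))$. If $A$ normalizes a factor $K$ of $D(P)$, then it normalizes $U=\Aut_Q(K)$, and the projection to $C_K(U)$ in \eqref{Orbits} is $A$-equivariant. So by (ii), the property passes from $P$ to $Q$. Conversely, an $A$-invariant factor of $D(Q)$ belongs to an $A$-invariant $Q$-orbit of factors of $D(P)$. This orbit has $p$-power length, so $A$ normalizes one of its members. By (iii), the property passes from $Q$ to $P$.

For the last assertion, let $\cA$ consist of the pairs $(K,B)$ with $K$ the given group and $B\in\Syl_\ell(K)$.
\end{proof}

\begin{lemma}\label{Member}
Suppose that $\cK\subseteq\Lie(p)$ and that $\ell$ divides $|J(P)|$ for some $P$. Suppose also that, for each $K\in\cK$, the prime $\ell$ divides neither $|\Out(K)|$ nor the order of a $p$-local subgroup of $K$. Then $|\T^c|\rightarrow|\T|$ is not an isomorphism in mod $\ell$ homology.
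\end{lemma}

\begin{proof}
Let $A$ have order $\ell$. By Lemma~\ref{Detect}, it suffices to show that the property $1\neq A\alpha\leq J(P)$ is invariant. So let $P\unlhd Q$, and let $x\in\Aut_\T(P)$ be an element of order $\ell$ normalizing $Q$. If $x\in J(Q)$, then $x\in J(P)$ by Lemma~\ref{Balance}(c).

Suppose that $x\in J(P)$. Then $V=[Q,x]$ is a $p$-subgroup of $J(P)$ with $V=[V,x]$. In each factor of $D(P)$, one of $V$ and $x$ has trivial image, by the hypothesis on $p$-local subgroups. So $V$ has trivial image in $D(P)$ and is central in $J(P)/O_{p'}(J(P))$. Using $V=[V,x]$ again, we get $V=1$. Thus $x\in E(Q)$, and by induction on $|Q:P|$ we may assume $|Q:P|=p$.

By \eqref{Orbits}, $C_{D(P)}(Q)$ is then a direct product of groups $K\in\cK$ and of groups $C=C_K(t)$ as in (L1). We claim that all $\ell$-elements of $C$ lie in $J(C)$. If $F^*(C)=O_p(C)$, then $\ell$ does not divide $|C|$. If $C$ is almost simple, then its socle is a factor of $D(Q)$ by Lemma~\ref{Balance}(a). So the socle lies in $\cK$ and has index prime to $\ell$ in $C$. In the remaining case the claim is clear. Hence $x\in J(Q)$ by Lemma~\ref{Balance}(b).
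\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
That (a) implies (b) is due to Henke, and follows also from Proposition~\ref{Basic}(a) and Theorem~\ref{ThA}(b). Clearly (b) implies (c). The objects of a linking system are subcentric by \cite[Proposition~1(b)]{He}. So assume that $\T$ is not a linking system. We show that Lemma~\ref{Action} or Lemma~\ref{Member} applies for some $\ell$, so that (c) fails. If $\cK$ is empty, Lemma~\ref{Member} applies to any prime divisor of a non-trivial $|J(P)|$. So let $\cK$ be non-empty.

\smallskip

\noindent{\em Case 1: $\cK\not\subseteq\Lie(p)$.} Choose $K_0\in\cK\setminus\Lie(p)$, non-alternating if possible, and of largest order subject to this. The alternating groups and the class $\Lie(p)$ are both closed downwards under $\prec$. So $K_0$ is maximal in $\cK$. By Lemmas~\ref{Isolate} and \ref{Action}, we may assume that $p=2$ and $K_0=A_n$ for a power $n\geq 16$ of $2$. Then each member of $\cK\setminus\Lie(2)$ is alternating of degree at most $n$.

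By Bertrand's postulate there is a prime $\ell$ with $n/2<\ell<n-1$. So $\ell\geq 11$, and $\ell+1$ is not a power of $2$. Let $\cA$ consist of the pairs $(A_m,B)$ where $\ell\leq m\leq n$ and $B$ is generated by an $\ell$-cycle. Condition (i) of Lemma~\ref{Action} is clear. By Lemma~\ref{Cycle}, a $B$-invariant $2$-subgroup $U$ of $S_m$ centralizes $B$, and hence fixes the support of $B$ pointwise. The alternating group on the fixed points of $U$ is normal in $C_{A_m}(U)$ and yields (ii). In the situation of (iii), we have $K\notin\Lie(2)$ and $B\neq 1$. So $K=A_m$ with $\ell\leq m\leq n<2\ell$, and $B$ is generated by an $\ell$-cycle.

\smallskip

\noindent{\em Case 2: $\cK\subseteq\Lie(p)$.} Let $e$ be the maximum of $e(K)$ over $K\in\cK$. Suppose first that $p$ has multiplicative order $e$ modulo some prime $\ell$. Then $\ell>e$, and $\ell$ divides $|K|$ when $e(K)=e$. So Lemma~\ref{Member} applies by (L2).

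If there is no such prime, then by Zsigmondy's theorem either $e=2$ and $p$ is a Mersenne prime, or $p=2$ and $e=6$. In the first case $\cK=\{L_2(p)\}$. The prime $2$ isolates this group, because its Borel subgroups have odd order.

So let $p=2$ and $e=6$. We go through the groups in (L3). If $\cK$ contains $L_2(8)$, $G_2(2)'$ or $U_4(2)$, then this group is maximal in $\cK$, and $3$ isolates it. Indeed, the last two groups are of Lie type in characteristic $3$, and the $2$-local subgroups of $\Aut(L_2(8))$ have order prime to $9$ apart from a single factor $3$.

If $L_3(4)\in\cK$, take $\ell=7$, and let $\cA$ consist of the pairs $(K,B)$ with $K\in\{L_3(2),L_3(4)\}$ and $|B|=7$. A non-trivial $B$-invariant $2$-subgroup of $\Aut(K)$ exists only for $K=L_3(4)$. It is then generated by a field automorphism, whose centralizer in $K$ is $L_3(2)$. This gives (ii), and (iii) follows from (L3).

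Otherwise $\cK$ contains one of $Sp_6(2)$, $L_6(2)$ and $\Omega_8^+(2)$. Take $\ell=3$, and let $\cA$ consist of the pairs $(K,B)$ where $K$ is one of these three groups and $B\leq K$ is cyclic of order $9$. Each of the groups contains $Sp_6(2)\geq L_2(8)$, so (i) holds. The Levi factors of their proper parabolic subgroups are direct products of groups $Sp_4(2)$ and $L_k(2)$ with $k\leq 5$, and have no elements of order $9$. So $B$ normalizes no non-trivial $2$-subgroup of $K$.

Let $U\neq 1$ be a $B$-invariant $2$-subgroup of $\Aut(K)$. It follows that $U\cap K=1$, $|U|=2$, $B\leq C_K(U)$ and $O_2(C_K(U))=1$. By (L1) and (L3), $C_K(U)\cong Sp_6(2)$. This gives (ii). Finally, (iii) follows from (L3), because a $3$-subgroup of $U\times Sp_6(2)$ lies in $Sp_6(2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
If $\Delta\subseteq\F^s$, then the linking system of \cite[Theorem~A]{He} is a simplicial linking system by Proposition~\ref{Basic}(a), and Theorem~\ref{ThA}(a) applies. Conversely, let the simplicial linking system with object set $\Delta$ be weakly equivalent to a transporter system $\T$. Then $E(Q)=Z(Q)$ for the centric objects $Q$ of $\T$, so $\T^c$ is a linking system. By Theorem~\ref{ThA}(b), $|\T^c|\rightarrow|\T|$ is a homotopy equivalence. Hence $\Delta\subseteq\F^s$ by Theorem~\ref{ThB}.

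Let $H$ be a finite group with $S\in\Syl_p(H)$. If $H$ has characteristic $p$, then Lemma~\ref{NormalCentric} applies. If $H$ has homotopy characteristic $p$, let $\T$ be its transporter system on all subgroups of $S$. Then $\T^c$ is a linking system by (C1), and $|\T^c|\rightarrow|\T|\simeq BH$ is a homotopy equivalence by (C2) and \eqref{Borel}. By Theorem~\ref{ThB}, the group $H=\Aut_\T(1)$ has characteristic $p$.
\end{proof}

\end{document}
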